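\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\title{On Sylow $2$-subgroups of split and totally orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

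\begin{document}

\begin{abstract}
We construct finite groups all of whose complex representations can be written over $\QQ$, but whose Sylow $2$-subgroups have irreducible characters of all three Frobenius--Schur indicators. We also construct a group all of whose complex representations can be written over $\RR$, and whose Sylow $2$-subgroups are rational but have characters of indicator $-1$. This answers three questions of Goldstein and Guralnick in the negative.
\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in character theory is to decide which rationality properties of a finite group pass to its Sylow $2$-subgroups. A finite group is called \emph{rational} (respectively \emph{real}) if all its characters take values in $\QQ$ (respectively $\RR$). It is called \emph{split} (respectively \emph{totally orthogonal}) if all its complex representations can be written over $\QQ$ (respectively $\RR$). Thus a group is totally orthogonal precisely when each of its irreducible characters has Frobenius--Schur indicator $+1$.

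Weyl groups are split, and so are their Sylow $2$-subgroups. Goldstein and Guralnick \cite{GG} proved the same for the centralisers of elementary abelian $2$-subgroups in Weyl groups, and asked whether this reflects a general phenomenon \cite[Questions 11.2, 11.3 and 11.5]{GG}.

\begin{question}[Goldstein--Guralnick]\label{question}
Let $P$ be a Sylow $2$-subgroup of a finite group $G$.
\begin{enumerate}[(a)]
\item If $G$ is split, is $P$ split?
\item If $G$ is totally orthogonal, is $P$ totally orthogonal?
\item If $G$ is totally orthogonal and $P$ is real, is $P$ totally orthogonal?
\end{enumerate}
\end{question}

We show that all three answers are negative. A group can fail to be split because of a character field or because of a Schur index, and both failures occur in part (a).

\begin{thm}\label{main}
There are infinitely many split groups whose Sylow $2$-subgroups have both an irreducible character with field of values $\QQ(\sqrt{-1})$ and a rational-valued irreducible character of Frobenius--Schur indicator $-1$.
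\end{thm}

The closest earlier work concerns the old conjecture that Sylow $2$-subgroups of rational groups are rational, see \cite{Kletzing} and \cite[Question 11.4]{GG}. Isaacs and Navarro \cite{IN} disproved it with solvable groups of order $2^9\cdot 3$. Part (a) has a stronger hypothesis, since all Schur indices of $G$ have to be $1$. We do not use the groups of \cite{IN}, and we have not determined whether they are split. A negative answer to part (b) alone can also be extracted from the literature. The groups $\Sp_{2n}(2)$ are totally orthogonal by Vinroot \cite{Vinroot}, while for large $n$ their Sylow $2$-subgroups map onto unitriangular groups which are not real, by Isaacs and Karagueuzian \cite{IK}. These symplectic groups are not rational, so they do not bear on part (a).

Our groups are of the form $A\rtimes K$ with $A$ an elementary abelian $2$-group. Their rational group algebras are governed by the stabilisers in $K$ of the characters of $A$. We arrange that these stabilisers are all split, whereas their intersections with a fixed Sylow $2$-subgroup of $K$ are not. In the simplest case the construction takes place inside a Weyl group, and gives a counterexample to the conjecture on rational groups that can be checked by hand.

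\begin{cor}\label{weyl}
For every $n\geq 8$ the Weyl group of type $B_{4n}$ has a split subgroup $2^{4n}\rtimes(\mathrm{Dih}_8\times\fS_n)$ whose Sylow $2$-subgroups are not real.
\end{cor}

None of these examples meets the hypothesis of part (c). For this we use the double cover of $\fA_5$.

\begin{thm}\label{real}
There is a totally orthogonal group of order $2^9\cdot 3\cdot 5$ whose Sylow $2$-subgroups are rational and have irreducible characters of Frobenius--Schur indicator $-1$.
\end{thm}

The mechanism behind Theorem \ref{real} also has a consequence for heights. For a $p$-group $P$ let $p^{e(P)}$ be its largest character degree, and for a $p$-block $B$ let $e(B)$ be the largest height of a character in $B$. Moret\'o \cite{Moreto} conjectured that a Sylow $p$-subgroup $P$ of $G$ satisfies $e(P)\leq 2e$, where $p^e$ is the largest $p$-part of a character degree of $G$. Bounds of this kind for blocks were studied by Moret\'o and Navarro \cite{MN}. The block version with the same constant is false.

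\begin{prop}\label{blocks}
There is a $2$-block $B$ of maximal defect, with defect group $P$, such that $e(B)=1$ and $e(P)=3$.
\end{prop}

The block in question is due to Schroeder \cite[Example 6.2]{Schroeder}, who noted that its heights are at most $1$. We add only the computation of $e(P)$. Moret\'o's original conjecture is not affected.

\subsection*{Structure of the paper}
Section \ref{prelim} contains the Clifford theory that we need and a lemma on the dihedral group of order $8$. In Section \ref{family} we attach a group to every $2$-group $T$ mapping onto a power of $\mathrm{Dih}_8$, and describe its characters and those of its Sylow $2$-subgroups. A suitable group $T$ is constructed in Section \ref{choice}. Section \ref{covers} treats two extensions of $2^4$ by covering groups. The results stated above are deduced in Section \ref{consequences}.

\section{Rational group algebras}\label{prelim}

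\subsection{Notation}
For a finite group $H$ let $\Delta(H)$ be the set of isomorphism classes of division algebras $E$ such that some $\Mat_m(E)$ is a simple component of $\QQ H$. Then $H$ is split if and only if $\Delta(H)=\{\QQ\}$. Similarly, $H$ is totally orthogonal if and only if $\RR H$ is a product of matrix algebras over $\RR$. For $N\lhd H$ we have $\Delta(H/N)\subseteq\Delta(H)$.

We write $\HH$ for the algebra of Hamilton quaternions over $\QQ$, and $Q_8$ for the quaternion group. Recall that
$$\QQ \mathrm{C}_4\cong\QQ^2\times\QQ(\sqrt{-1}),\qquad \QQ\mathrm{Dih}_8\cong\QQ^4\times\Mat_2(\QQ),\qquad \QQ Q_8\cong\QQ^4\times\HH.$$
If $\QQ(\sqrt{-1})\in\Delta(H)$, then $H$ has an irreducible character with this field of values. If $\HH\in\Delta(H)$, then $H$ has a rational-valued irreducible character of indicator $-1$.

\subsection{Clifford theory}
The first lemma is the method of little groups of Wigner and Mackey, stated over $\QQ$.

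\begin{lm}\label{little}
Let a finite group $K$ act on an elementary abelian $2$-group $A$. Then
$$\QQ[A\rtimes K]\cong\prod_{\lambda}\Mat_{|K:K_\lambda|}(\QQ K_\lambda),$$
where $\lambda$ runs over representatives of the $K$-orbits on $\Irr(A)$. In particular, $\Delta(A\rtimes K)$ is the union of the sets $\Delta(K_\lambda)$. Moreover, $A\rtimes K$ is totally orthogonal if and only if every $K_\lambda$ is.
\end{lm}

\begin{proof}
The elements $e_\lambda=|A|^{-1}\sum_{a\in A}\lambda(a)a$ lie in $\QQ A$. They are orthogonal idempotents with sum $1$, and $K$ permutes them as it permutes $\Irr(A)$. The sum $e$ over the orbit of $e_\lambda$ is a central idempotent of $\Lambda:=\QQ[A\rtimes K]$. As it is a sum of $|K:K_\lambda|$ conjugate orthogonal idempotents, we have $e\Lambda\cong\Mat_{|K:K_\lambda|}(e_\lambda\Lambda e_\lambda)$. For $a\in A$ and $x\in K$ the product $e_\lambda axe_\lambda$ equals $\lambda(a)e_\lambda x$ if $x\in K_\lambda$, and is zero otherwise. Hence $e_\lambda\Lambda e_\lambda\cong\QQ K_\lambda$. The last assertion follows on extending scalars to $\RR$.
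\end{proof}

\begin{lm}\label{criterion}
Let $N\lhd H$. Suppose that for every $\theta\in\Irr(N)$, with inertia group $H_\theta$, the quotient $H_\theta/N$ is split and $\theta$ extends to the character of a $\QQ H_\theta$-module. Then $H$ is split.
\end{lm}

\begin{proof}
Let $\hat\theta$ be such an extension of $\theta$. By the Clifford correspondence and Gallagher's theorem \cite[Theorem 6.11 and Corollary 6.17]{Isaacs}, every irreducible character of $H$ above $\theta$ is induced from $\hat\theta\psi$ for some $\psi\in\Irr(H_\theta/N)$. Both factors are afforded over $\QQ$, and hence so is the induced character.
\end{proof}

\subsection{The dihedral group}
Let $\Omega:=\mathbb{Z}/4\mathbb{Z}$. Let $D\cong\mathrm{Dih}_8$ be the permutation group on $\Omega$ generated by $r:\omega\mapsto\omega+1$ and $s:\omega\mapsto-\omega$, and put $R:=\langle r\rangle$. Every subgroup of $D$ other than $R$ is either elementary abelian or equal to $D$, and so is split. We denote by $\cC$ the set of all subsets of $\Omega$.

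\begin{lm}\label{dihedral}
If $f$ is any function on $\cC$, then its stabiliser $D_f$ in $D$ is different from $R$.
\end{lm}

\begin{proof}
The reflection $\omega\mapsto 2i-\omega$ stabilises $\{i\}$ and $\{i,i+2\}$, and the reflection $\omega\mapsto 2i+1-\omega$ stabilises $\{i,i+1\}$. Passing to complements, we see that every element of $\cC$ is stabilised by an element of $D\setminus R$. Thus $R$ and $D$ have the same orbits on $\cC$, and a function which is fixed by $R$ is fixed by $D$.
\end{proof}

\section{A family of split groups}\label{family}

\subsection{The groups}\label{setup}
Fix positive integers $k$ and $n$, a finite $2$-group $T$ and a surjective homomorphism
$$\pi=(\pi_1,\dots,\pi_k):T\to D^k.$$
Write $[m]:=\{1,\dots,m\}$. The group $K:=T\times(\fS_n)^k$ acts on $\Gamma:=\Omega\times[k]\times[n]$ by
$$(t,g)\cdot(\omega,j,i):=(\pi_j(t)\omega,\,j,\,g_j(i)),\qquad g=(g_1,\dots,g_k).$$
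Let $A:=\FF_2^{\Gamma}$ be the corresponding permutation module, and define
$$G(T,\pi,n):=A\rtimes K.$$

A subset $S\subseteq\Gamma$ defines the character $a\mapsto(-1)^{\sum_{x\in S}a(x)}$ of $A$. This gives a $K$-equivariant bijection between the subsets of $\Gamma$ and $\Irr(A)$. We encode $S$ by the tuple $c=(c_1,\dots,c_k)$ of maps
$$c_j:[n]\to\cC,\qquad c_j(i):=\{\omega\in\Omega\mid(\omega,j,i)\in S\}.$$
The stabiliser of the associated character is then
\begin{equation}\label{stab}
K_c=\{(t,g)\in K\mid c_j(g_j(i))=\pi_j(t)\,c_j(i)\text{ for all } i\in[n],\ j\in[k]\}.
\end{equation}

\subsection{Characters of the whole group}

\begin{thm}\label{global}
Suppose that $\pi^{-1}(X_1\times\dots\times X_k)$ is split whenever $X_1,\dots,X_k$ are subgroups of $D$ which are all different from $R$. Then $G(T,\pi,n)$ is split for every $n$.
\end{thm}

\begin{proof}
By Lemma \ref{little} it suffices to show that each group $K_c$ is split.

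We first determine its structure. For $\gamma\in\cC$ put $m_j(\gamma):=|c_j^{-1}(\gamma)|$, and let $T_m$ be the group of all $t\in T$ such that $\pi_j(t)$ fixes the function $m_j$ for every $j$. By \eqref{stab} the projection $K\to T$ maps $K_c$ into $T_m$. Its kernel on $K_c$ consists of the tuples of permutations preserving all fibres of the maps $c_j$.

For each $j$, relabel the set on which the $j$-th symmetric group acts as
$$\{(\gamma,u)\mid\gamma\in\cC,\ 1\leq u\leq m_j(\gamma)\},$$
in such a way that $c_j(\gamma,u)=\gamma$. The above kernel becomes
$$Y:=\prod_{j\in[k]}\ \prod_{\gamma\in\cC}\fS_{m_j(\gamma)}.$$
For $t\in T_m$ define $\hat t:=(t,g)$ by $g_j(\gamma,u):=(\pi_j(t)\gamma,u)$. Then $\hat t\in K_c$, and $t\mapsto\hat t$ is a homomorphism. Therefore $K_c\cong Y\rtimes T_m$. Here $t$ carries the factor of $Y$ with index $(j,\gamma)$ to the factor with index $(j,\pi_j(t)\gamma)$ by the identity map of $\fS_{m_j(\gamma)}$.

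Now let $\theta\in\Irr(Y)$. It is labelled by partitions $\mu_j(\gamma)$ of the integers $m_j(\gamma)$, and is afforded by
$$M:=\bigotimes_{j,\gamma}S^{\mu_j(\gamma)},$$
where $S^\mu$ is the Specht module over $\QQ$. (For the empty partition we take $S^\mu=\QQ$.) View $\mu_j$ as a function on $\cC$. It determines $m_j$, so the stabiliser of $\theta$ in $T_m$ is
$$T_\theta=\pi^{-1}(D_{\mu_1}\times\dots\times D_{\mu_k}).$$
By Lemma \ref{dihedral} none of the groups $D_{\mu_j}$ equals $R$. Hence $T_\theta$ is split by assumption.

Finally, let $t\in T_\theta$ act on $M$ by moving the tensor factor in position $(j,\gamma)$ to position $(j,\pi_j(t)\gamma)$. The modules in these two positions are equal, and we obtain an action of $Y\rtimes T_\theta$ on the rational vector space $M$ which extends that of $Y$. Lemma \ref{criterion} now shows that $K_c$ is split.
\end{proof}

\subsection{Characters of a Sylow $2$-subgroup}
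In the preceding proof, the subgroup of $T$ attached to $c$ depends only on how often each subset of $\Omega$ occurs as a value. A Sylow $2$-subgroup of $\fS_n$ also remembers how the values are paired, and this is enough to orient the square $\Omega$.

\begin{thm}\label{local}
Suppose that $n\geq8$, and let $P$ be a Sylow $2$-subgroup of $G(T,\pi,n)$. Then $\Delta(\pi^{-1}(R^k))\subseteq\Delta(P)$.
\end{thm}

\begin{proof}
Identify the subset $[8]$ of $[n]$ with $\Omega\times\{0,1\}$. Let $W:=\mathrm{C}_2\wr D$ act on it in the natural way, with blocks $\{\omega\}\times\{0,1\}$ for $\omega\in\Omega$. Since $|W|=2^7$, it is a Sylow $2$-subgroup of $\fS_8$. Choose a Sylow $2$-subgroup $U$ of $\fS_n$ containing $W$. The setwise stabiliser of $[8]$ in $U$ induces on $[8]$ a $2$-group containing $W$, and hence induces exactly $W$. We may assume that $P=A\rtimes K_2$, where $K_2:=T\times U^k$.

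Define $b:[n]\to\cC$ by
$$b(\omega,0):=\{\omega\},\qquad b(\omega,1):=\{\omega,\omega+1\},\qquad b(i):=\emptyset\quad\text{for } i>8.$$
We claim that an element $d\in D$ lies in $R$ if and only if there is some $g\in U$ with
\begin{equation}\label{orient}
b(g(i))=d\,b(i)\quad\text{for all } i\in[n].
\end{equation}
If $d\in R$, then the element $g\in W$ given by $g(\omega,\varepsilon)=(d\omega,\varepsilon)$ satisfies \eqref{orient}. Conversely, suppose that $g\in U$ satisfies \eqref{orient}. Then $g$ stabilises $[8]$, so it permutes the four blocks. The only point at which $b$ takes the value $\{d\omega\}$ is $(d\omega,0)$, whence $g(\omega,0)=(d\omega,0)$. It follows that $g(\omega,1)=(d\omega,1)$, and \eqref{orient} gives
$$\{d\omega,\,d\omega+1\}=\{d\omega,\,d(\omega+1)\}.$$
Thus $d(\omega+1)=d\omega+1$ for all $\omega$, which means that $d\in R$. This proves the claim.

Take $c:=(b,\dots,b)$. By the claim and \eqref{stab}, the image of $(K_2)_c=K_c\cap K_2$ under the projection to $T$ is $\pi^{-1}(R^k)$. Using Lemma \ref{little} we conclude that
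$$\Delta(\pi^{-1}(R^k))\subseteq\Delta((K_2)_c)\subseteq\Delta(P).\qedhere$$
\end{proof}

\section{A central extension of $D\times D$}\label{choice}

To obtain a quaternion algebra from Theorem \ref{local} we take $k=2$. Let $a:D\to\FF_2$ be the homomorphism with $a(r)=1$ and $a(s)=0$, and let $\langle z\rangle$ be a group of order $2$. A second copy of $D$ acts on $D\times\langle z\rangle$ by automorphisms which fix $z$ and satisfy
$${}^hg=g\,z^{a(g)a(h)}\qquad(g,h\in D).$$
Put $T:=(D\times\langle z\rangle)\rtimes D$. The element $z$ is central in $T$, and we let $\pi:T\to T/\langle z\rangle=D\times D$ be the natural map.

\begin{prop}\label{T}
\leavevmode
\begin{enumerate}[(a)]
\item If $X_1$ and $X_2$ are subgroups of $D$ different from $R$, then $\pi^{-1}(X_1\times X_2)$ is split.
\item The set $\Delta(\pi^{-1}(R\times R))$ contains $\QQ(\sqrt{-1})$ and $\HH$.
\end{enumerate}
\end{prop}

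\begin{proof}
For part (a) we apply Lemma \ref{criterion} to the normal subgroup $N:=X_1\times\langle z\rangle$ of $\pi^{-1}(X_1\times X_2)=N\rtimes X_2$. The group $N$ is split, so each $\theta\in\Irr(N)$ is afforded by a representation $\rho$ over $\QQ$. There are three cases.

Suppose first that $\rho(z)=1$ or that $a$ vanishes on $X_1$. Then $\rho({}^hx)=\rho(x)$ for all $h\in X_2$ and $x\in N$. We extend $\rho$ to $N\rtimes X_2$ by letting $X_2$ act trivially.

Suppose next that $\rho(z)=-1$, that $a$ does not vanish on $X_1$, and that $\theta$ is linear. An element $h\in X_2$ then fixes $\theta$ if and only if $a(h)=0$. The inertia group is the direct product $N\times(X_2\cap\ker a)$, and we extend $\rho$ trivially to it.

In the remaining case $\rho(z)=-1$, $X_1=D$ and $\theta(1)=2$. Then $\rho(r^2)=-1$, and a check on the generators $r$ and $s$ shows that
$$\rho(s)\rho(g)\rho(s)^{-1}=(-1)^{a(g)}\rho(g)\qquad(g\in D).$$
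As $\rho(s)^2=1$, the assignment $h\mapsto\rho(s)^{a(h)}$ extends $\rho$ to a rational representation of $N\rtimes X_2$.

In each case the inertia quotient is $X_2$ or the elementary abelian group $X_2\cap\ker a$. Both are split, and part (a) follows.

For part (b), let $r_1$ and $r_2$ be the elements $r$ of the two copies of $D$. The group $H:=\pi^{-1}(R\times R)=\langle r_1,r_2,z\rangle$ has order $32$, and $[r_1,r_2]=z$. It maps onto $\mathrm{C}_4$, so $\QQ(\sqrt{-1})\in\Delta(H)$. Since $a(r^2)=0$, the subgroup $\langle r_1^2z,\,r_2^2z\rangle$ is central in $H$. It has order $4$ and does not contain $z$. The quotient by this subgroup has order $8$ and satisfies $r_1^2=r_2^2=[r_1,r_2]=z\neq1$. It is therefore isomorphic to $Q_8$, and so $\HH\in\Delta(H)$.
\end{proof}

\section{Extensions by covering groups}\label{covers}

In both examples of this section, a simple group acts on a module of order $16$ and is transitive on its non-trivial characters, whereas a Sylow $2$-subgroup has a regular orbit on them.

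\subsection{The double cover of $\fA_5$}\label{A5}
Let $L:=\SL_2(5)$, with centre $Z$ of order $2$. A Sylow $2$-subgroup $Q$ of $L$ contains $Z$ and is isomorphic to $Q_8$. We denote by $L\circ Q_8$ and $Q\circ Q_8$ the central products in which $Z$ is identified with the centre of $Q_8$.

\begin{lm}\label{products}
The group $L\circ Q_8$ is totally orthogonal. The group $Q\circ Q_8$ is rational and totally orthogonal.
\end{lm}

\begin{proof}
Write $\nu$ for the Frobenius--Schur indicator. Recall that $\sum_\chi\nu(\chi)\chi(1)$ is the number of solutions of $x^2=1$ in the group \cite[Corollary 4.6]{Isaacs}. The group $L/Z\cong\fA_5$ has $16$ solutions and character degrees $1,3,3,4,5$, so all its indicators are $+1$. The group $L$ has $2$ solutions, and its remaining character degrees are $2,2,4,6$. These add up to $14$, so the corresponding indicators are all $-1$.

Hence in $L$, just as in $Q_8$, the indicator of an irreducible character equals the sign by which the central involution acts. The irreducible characters of either central product are the products $\alpha\times\beta$ for which these two signs agree, and $\nu(\alpha\times\beta)=\nu(\alpha)\nu(\beta)=1$. Finally, $Q\circ Q_8$ is rational because $Q_8$ is.
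\end{proof}

Let $L\circ Q_8$ act on $V:=\FF_4^2$ through its quotient $L/Z\cong\SL_2(4)$, with $Q_8$ acting trivially. We choose $Q$ so that $Q/Z$ is the group of upper unitriangular matrices.

\begin{thm}\label{quaternionic}
The group $G:=V\rtimes(L\circ Q_8)$ is totally orthogonal. Its Sylow $2$-subgroup $P:=V\rtimes(Q\circ Q_8)$ satisfies
$$\QQ P\cong\QQ[Q\circ Q_8]^4\times\Mat_4(\QQ Q_8)^3.$$
\end{thm}

\begin{proof}
The pairing $(v,w)\mapsto(-1)^{\operatorname{Tr}_{\FF_4/\FF_2}\det(v,w)}$ is non-degenerate and invariant under $\SL_2(4)$. We use it to identify $\Irr(V)$ with $V$.

The group $\SL_2(4)$ is transitive on the non-zero vectors, and the stabiliser of $(1,0)$ is $Q/Z$. Up to conjugacy, the stabilisers in $L\circ Q_8$ of the characters of $V$ are therefore $L\circ Q_8$ and $Q\circ Q_8$. By Lemmas \ref{little} and \ref{products}, $G$ is totally orthogonal.

The group $Q/Z$ acts by the maps $(x,y)\mapsto(x+\beta y,y)$ with $\beta\in\FF_4$. It fixes the four vectors with $y=0$, and has three regular orbits on the other twelve. The stabiliser in $Q\circ Q_8$ of a vector with $y\neq0$ is $Z\circ Q_8=Q_8$. The description of $\QQ P$ now follows from Lemma \ref{little}.
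\end{proof}

\subsection{The triple cover of $\fA_6$}\label{A6}
Let now $V$ be the quotient of the even weight submodule of $\FF_2^6$ by the all-ones vector. It is a faithful $\FF_2\fA_6$-module of dimension $4$, and is self-dual under the standard bilinear form. Thus the non-trivial characters of $V$ are permuted in the same way as the $2$-element subsets of $[6]$. Let $3\cdot\fA_6$ act on $V$ through $\fA_6$, and let $Z$ denote its centre. The following group is the one considered in \cite[Example 6.2]{Schroeder}.

\begin{lm}\label{heights}
Let $G:=V\rtimes 3\cdot\fA_6$ and $1\neq\zeta\in\Irr(Z)$.
\begin{enumerate}[(a)]
\item The set $\Irr(G\mid\zeta)$ is a $2$-block of $G$, with character degrees
$$3,\ 3,\ 6,\ 9,\ 15,\ 15,\ 15,\ 30,\ 45,\ 45.$$
\item The largest character degree of a Sylow $2$-subgroup of $G$ is $8$.
\end{enumerate}
\end{lm}

\begin{proof}
The block idempotents of a group algebra in characteristic $2$ are supported on the elements of odd order which centralise the largest normal $2$-subgroup, see \cite[Chapters 3 and 4]{Navarro}. As $\mathrm{C}_G(V)=V\times Z$, those of $G$ are supported on the central subgroup $Z$. Hence the $2$-blocks of $G$ are the sets $\Irr(G\mid\xi)$ with $\xi\in\Irr(Z)$.

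The characters of $3\cdot\fA_6$ above $\zeta$ have degrees $3,3,6,9,15$ by \cite{Atlas}. The non-trivial characters of $V$ form a single orbit of length $15$, with stabiliser $\fS_4$ in $\fA_6$. The preimage of this stabiliser in $3\cdot\fA_6$ is $Z\times\fS_4$, because $H^2(\fS_4,\mathrm{C}_3)=0$ for the trivial action. By Lemma \ref{little} the orbit contributes the degrees of $\fS_4$ multiplied by $15$. This proves (a).

A Sylow $2$-subgroup of $G$ is isomorphic to $V\rtimes E$, where
$$E:=\langle(1\,2\,3\,4)(5\,6),\ (1\,3)(5\,6)\rangle\cong\mathrm{Dih}_8.$$
An element of $E$ which stabilises $\{1,5\}$ fixes both $1$ and $5$. The only non-trivial element of $E$ fixing $1$ is $(2\,4)(5\,6)$, and this moves $5$. So $E$ has a regular orbit on $\Irr(V)$, and $V\rtimes E$ has an irreducible character of degree $8$. No degree is larger, since $V$ is abelian of index $8$.
\end{proof}

\section{Consequences}\label{consequences}

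The results of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Take $T$ and $\pi$ as in Section \ref{choice}, and let $n\geq8$. By Proposition \ref{T}(a) and Theorem \ref{global}, the group $G(T,\pi,n)$ is split. By Proposition \ref{T}(b) and Theorem \ref{local}, a Sylow $2$-subgroup $P$ of it satisfies $\QQ(\sqrt{-1}),\HH\in\Delta(P)$. Different values of $n$ give groups of different orders.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
Take $k=1$, $T=D$ and $\pi$ the identity map. The subgroups of $D$ other than $R$ are split, so $G:=G(D,\pi,n)$ is split by Theorem \ref{global}. Since $\QQ(\sqrt{-1})\in\Delta(R)$, Theorem \ref{local} shows that its Sylow $2$-subgroups are not real. The group $D\times\fS_n$ acts faithfully on the $4n$ points of $\Gamma$, so $G$ is a subgroup of $\mathrm{C}_2\wr\fS_{4n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
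The group $G$ of Theorem \ref{quaternionic} is totally orthogonal and has order $16\cdot480=2^9\cdot3\cdot5$. By that theorem and Lemma \ref{products}, every simple component of $\QQ P$ has centre $\QQ$, so $P$ is rational. Three of the components are isomorphic to $\Mat_4(\HH)$. They correspond to three irreducible characters of degree $8$ with indicator $-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
The block $B$ of Lemma \ref{heights}(a) contains a character of odd degree, so its defect groups are the Sylow $2$-subgroups. The list of degrees gives $e(B)=1$, and Lemma \ref{heights}(b) gives $e(P)=3$.
\end{proof}

Since split groups are totally orthogonal, Theorem \ref{main} answers parts (a) and (b) of Question \ref{question}. Theorem \ref{real} answers part (c).

\begin{rem}
None of our examples is solvable, and the group in Theorem \ref{real} is not rational, as it maps onto $\fA_5$. We do not know whether Question \ref{question}(c) has a positive answer for solvable groups, or for split groups.
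\end{rem}

\end{document}
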